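\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\prof}{prof}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\begin{document}
\sloppy

\title[Linear Codes Are Unavoidable]{On asymptotically good minor-closed classes of nonlinear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\cC$ be a class of binary codes, \emph{not assumed to be linear}, that is closed under puncturing and shortening. We prove that $\cC$ is asymptotically good if and only if it contains every binary linear code. The cosets of linear codes therefore form the unique minimal asymptotically good class that is closed under these operations. The result needs no hypothesis on the rate and applies to list-decodable codes. It holds over every finite alphabet if a coordinate may also be restricted to a subset of its symbols. We further determine the unavoidable shortenings of large binary codes of constant relative distance. Our proof does not use the structure theorem for matroid minors.
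\end{abstract}

\maketitle

\section{Introduction}

  A \emph{code} over a finite alphabet $A$ is a nonempty set $C \subseteq A^E$, where $E$ is a finite set of coordinates. We write $n_C = |E|$ for its length and $d_C$ for its minimum Hamming distance. The code is \emph{binary} if $A = \bF_2$, and a binary code is \emph{affine} if it is a coset of a subspace of $\bF_2^E$. Call a class $\cC$ of codes \emph{asymptotically good} if, for some $\varepsilon > 0$, it contains arbitrarily long codes $C$ with $\log |C| \ge \varepsilon n_C$ and $d_C \ge \varepsilon n_C$.

  To \emph{puncture} a code at a coordinate $e$ is to delete that coordinate. To \emph{shorten} it at $e$ is to choose a symbol that occurs there, discard the words with any other symbol at $e$, and then delete $e$. A \emph{minor} of $C$ is a code that arises from $C$ by these operations, up to renaming coordinates. None of these definitions mentions linear algebra. Our main result is that error correction forces linear algebra to appear.

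  \begin{theorem}\label{main}
    If $\cC$ is an asymptotically good class of binary codes, linear or not, then every affine binary code is a minor of some code in $\cC$.
  \end{theorem}

  The affine codes are closed under minors, and they are asymptotically good by the Gilbert--Varshamov bound. So no further code can be added to the conclusion, and we obtain a complete characterisation.

  \begin{theorem}\label{iff}
    A minor-closed class of binary codes is asymptotically good if and only if it contains all binary linear codes.
  \end{theorem}

  Earlier work on this question concerns classes of linear codes. Kashyap [\ref{kashyap}] proved that the graphic codes are not asymptotically good, and Geelen, Gerards and Whittle [\ref{ggw}] conjectured the same for every proper minor-closed class of binary linear codes. Nelson and van Zwam [\ref{nvz}] derived the conjecture, and its analogue over every finite field, from a structure theorem for matroids announced in [\ref{ggw}]; see [\ref{gvz}] for a later correction to the statement of that theorem. Davies, Hatzel, Knauer, McCarty and Ueckerdt [\ref{dhkmu}] have since shown that a related conjecture on the girth of representable matroids can be settled without it. Matroid theory has been extended to some special nonlinear codes, such as almost affine codes [\ref{sa}] and powerful sets [\ref{fw}], but a general code has no matroid to which these methods could be applied.

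  We derive Theorem~\ref{main} from a statement with weaker hypotheses. A code $C$ is \emph{$(\delta,L)$-spread} if, for any $L$ distinct words of $C$, there are at least $\delta n_C$ coordinates on which they do not all agree. Equivalently, $C$ can be list-decoded from fewer than $\delta n_C$ erasures with lists of size less than $L$. The case $L = 2$ says that $d_C \ge \delta n_C$. To \emph{narrow} a code at $e$ is to discard the words whose symbol at $e$ lies outside a chosen subset of $A$; subfield subcodes are formed in this way.

  \begin{theorem}\label{general}
    Let $A$ be a finite alphabet, let $\delta > 0$ and $L \ge 2$, and let $N$ be an affine binary code. There is an integer $m$ such that every $(\delta,L)$-spread code $C$ over $A$ with $|C| \ge m$ can be transformed, by narrowings and puncturings, into a copy of $N$ written with two symbols of $A$. If $A = \bF_2$, then $N$ is a minor of $C$.
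  \end{theorem}

  The proof also shows what can be achieved by shortening alone. A \emph{shortening of $C$} will mean the result of any sequence of shortenings, and the \emph{columns} of a code are those of a matrix whose rows are its words.

  \begin{theorem}\label{unavoidable}
    Let $\delta,\varepsilon > 0$ and $k \ge 2$. There is an integer $m$ such that every binary code $C$ with $|C| \ge m$ and $d_C \ge \delta n_C$ has a shortening $D$ for which either
    \begin{enumerate}[(i)]
      \item $|D| = k$, and each nonconstant vector in $\bF_2^k$ occurs at least $k$ times as a column of $D$, or
      \item $|D| = 2^k$, and puncturing at most $\varepsilon n_D$ coordinates of $D$ gives an affine code of dimension $k$.
    \end{enumerate}
  \end{theorem}

  For large $k$, a code as in (i) has any prescribed binary code as a minor. In a proper minor-closed class of binary codes, then, outcome (ii) is forced. Theorem~\ref{unavoidable} is a counterpart for codes of the theorem of Geelen and Kroeker [\ref{gk}] on unavoidable flats. We use their theorem in its proof, and nowhere else.

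  The idea of the proof is as follows. We first shorten until no large set of words agrees on a noticeable fraction of the coordinates. We then choose $k$ random words and shorten wherever they agree. Only boundedly many words survive. A counting argument shows that a survivor can be exchanged with one of the chosen words without changing their statistics, and this forces it to be, on almost all coordinates, the sum of an odd number of them.

  Two limitations should be noted. We argue by compactness, and so give no explicit value for $m$. Also, over larger alphabets we use narrowing, and we do not characterise the good classes that are closed only under puncturing and shortening. The answer there must involve other primes, since the cosets of ternary linear codes form such a class. In particular, our results do not contain the nonbinary cases of [\ref{nvz}].

\section{Preliminaries}

  Fix an alphabet $A$ with $|A| = q \ge 2$, and write $[k] = \{1,\dotsc,k\}$. Throughout this section, $Q \subseteq A^E$ is a code.

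  \subsection*{Profiles} The \emph{density} of a set $S \subseteq E$ is $\mu(S) = |S|/|E|$. For a set or tuple $Y$ of words, $\fix(Y)$ denotes the set of coordinates on which all the words of $Y$ agree. If $Y = (y_1,\dotsc,y_k) \in Q^k$, then we write $Y(e) = (y_1(e),\dotsc,y_k(e))$. The \emph{profile} of $Y$ is the probability distribution on $A^k$ given by
  \[\prof(Y)(w) = \mu(\{e \in E : Y(e) = w\}).\]
  We write $\norm{\sigma - \tau}$ for the $\ell_1$-distance between two distributions. This distance bounds the difference between the probabilities of any event, and it does not increase on passing to marginals.

  \subsection*{Hulls} The \emph{hull} of $Y = (y_1,\dotsc,y_k) \in Q^k$ is
  \[H(Y) = \{c \in Q : c(e) \in \{y_1(e),\dotsc,y_k(e)\} \text{ for all } e \in E\}.\]
  Its members are the codewords known in the theory of fingerprinting as \emph{descendants} of $Y$; see [\ref{hllt}]. The hull is obtained from $Q$ by narrowings, and all of its words agree on $\fix(Y)$. If $Q$ is binary, then $H(Y)$ is just the set of words of $Q$ that agree with $y_1$ on $\fix(Y)$.

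  \subsection*{Correlation} Let $x$ be a uniformly random word of $Q$. For $e,f \in E$, let $p_e$ be the distribution of $x(e)$ and let $p_{ef}$ be the distribution of $(x(e),x(f))$. The \emph{correlation} of $Q$ is
  \[\rho(Q) = \frac{1}{|E|^2}\sum_{e,f \in E}\ \sum_{a,b \in A} |p_{ef}(a,b) - p_e(a)p_f(b)|.\]

  \subsection*{Regular sequences} Let $Q_1,Q_2,\dotsc$ be codes over $A$ with coordinate sets $E_1,E_2,\dotsc$. The sequence is \emph{diffuse} if $|Q_i| \to \infty$ and, for each $\eta > 0$, there is an integer $m(\eta)$ such that for all sufficiently large $i$,
  \[\mu(\fix(Z)) < \eta \quad \text{whenever } Z \subseteq Q_i \text{ and } |Z| \ge m(\eta).\]
  Note that $|E_i| \to \infty$ for such a sequence. A diffuse sequence is \emph{regular} if $\rho(Q_i) \to 0$ and the law of $p_e$, for a uniformly random $e \in E_i$, converges weakly to the law of some random probability distribution $P$ on $A$. In this case we define a distribution $\pi_k$ on $A^k$, for each $k \ge 1$, by
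  \[\pi_k(w) = \ev\left[P(w_1)P(w_2)\dotsm P(w_k)\right].\]
  The marginal of $\pi_k$ on any $t$ positions, in any order, is $\pi_t$.

\section{Regularity}

  In this section we reduce our problem to regular sequences. The first step is to shorten on a set of coordinates that is asymptotically as large as possible, subject to keeping many words.

  \begin{lemma}\label{diffuse}
    Let $C_1,C_2,\dotsc$ be $(\delta,L)$-spread codes over $A$ with $|C_i| \to \infty$. There is a diffuse sequence each of whose terms is a shortening of some $C_i$.
  \end{lemma}
  \begin{proof}
    For $L \le m \le |C_i|$, let $\gamma_i(m)$ be the maximum of $\mu(\fix(Z))$ over all $m$-element sets $Z \subseteq C_i$. By passing to a subsequence, we may assume for each $m \ge L$ that $\gamma_i(m)$ has a limit $\gamma(m)$ as $i \to \infty$. The numbers $\gamma(m)$ are nonincreasing; let $\gamma$ be their limit. After passing to a further subsequence, we can choose $Y_i \subseteq C_i$ with $|Y_i| = L+i$ and $\mu(\fix(Y_i)) \ge \gamma - 1/i$.

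    Let $Q_i$ be obtained by shortening $C_i$ at each coordinate in $\fix(Y_i)$, using the symbol that $Y_i$ has there. Then $|Q_i| \ge L+i$, and $n_{Q_i} \ge \delta n_{C_i}$ because $C_i$ is $(\delta,L)$-spread. A set $Z$ of $m \ge L$ words of $Q_i$ comes from $m$ words of $C_i$ that agree on $\fix(Y_i)$. Measuring density in $Q_i$, we therefore have
    \[\mu(\fix(Z)) \le \delta^{-1}\left(\gamma_i(m) - \gamma + 1/i\right).\]
    The right side tends to $\delta^{-1}(\gamma(m) - \gamma)$, which is less than any given $\eta > 0$ when $m$ is large.
  \end{proof}

  The second step is the well-known `pinning' argument; see Montanari [\ref{montanari}] and Raghavendra and Tan [\ref{rt}]. We include the proof.

  \begin{lemma}\label{pinning}
    For each $\varepsilon > 0$ there is an integer $r$ with the following property. Every code $Q$ over $A$ has a subset $Q'$, defined by prescribing the symbols in at most $r$ coordinates, such that $|Q'| \ge \tfrac13 q^{-r}|Q|$ and $\rho(Q') \le \varepsilon$.
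  \end{lemma}
  \begin{proof}
    Choose $r$ so that $\sqrt{2 \ln q/r} \le \varepsilon/3$. Let $x$ be a uniformly random word of $Q$, and let $e,f_1,f_2,\dotsc$ be independent uniformly random coordinates. Let $h_j$ be the conditional entropy of $x(e)$ given $x(f_1),\dotsc,x(f_j)$, averaged over the choice of the coordinates. Since $\ln q \ge h_0 \ge h_1 \ge \dotsb \ge 0$, there is some $j < r$ with $h_j - h_{j+1} \le (\ln q)/r$.

    Let $Q'$ be the set of words of $Q$ that agree with $x$ at $f_1,\dotsc,f_j$. Then $h_j - h_{j+1}$ is the expected mutual information between the symbols at $e$ and $f_{j+1}$ of a uniformly random word of $Q'$. The inequalities of Pinsker and Jensen give $\ev[\rho(Q')] \le \sqrt{2(h_j - h_{j+1})} \le \varepsilon/3$. Hence $\rho(Q') > \varepsilon$ with probability at most $\tfrac13$. Given $f_1,\dotsc,f_j$, the at most $q^r$ possibilities for $Q'$ partition $Q$, so $|Q'| < \tfrac13 q^{-r}|Q|$ with probability at most $\tfrac13$. Some outcome avoids both events.
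  \end{proof}

  \begin{corollary}\label{regular}
    Let $C_1,C_2,\dotsc$ be $(\delta,L)$-spread codes over $A$ with $|C_i| \to \infty$. There is a regular sequence each of whose terms is a shortening of some $C_i$.
  \end{corollary}
  \begin{proof}
    Let $(Q_i)$ be given by Lemma~\ref{diffuse}, and let $r_i$ be given by Lemma~\ref{pinning} for $\varepsilon = 1/i$. By passing to a subsequence of $(Q_i)$, we may assume that $|Q_i| \ge 3iq^{r_i}$ and $n_{Q_i} \ge 2r_i$. Apply Lemma~\ref{pinning} to $Q_i$ and delete the prescribed coordinates. This gives a shortening of $Q_i$ with at least $i$ words. The deleted coordinates are constant, so deleting them does not increase $\mu(\fix(Z))$ for any set $Z$ of words, and it multiplies the correlation by at most $4$. The new sequence is thus diffuse, and its correlation tends to zero. The distributions on $A$ form a compact set, so some subsequence is regular.
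  \end{proof}

\section{Typical Tuples}

  In this section and the next, $(Q_i)$ is a fixed regular sequence, and $P$, $\pi_k$ and $m(\eta)$ are as in its definition. We first show that almost all $k$-tuples have nearly the same profile.

  \begin{lemma}\label{typical}
    For all $k \in \bZ^+$ and $\zeta > 0$, the proportion of tuples $Y \in Q_i^k$ with $\norm{\prof(Y) - \pi_k} > \zeta$ tends to zero as $i \to \infty$.
  \end{lemma}
  \begin{proof}
    Fix $w \in A^k$ and let $Y$ be uniformly random in $Q_i^k$. The mean of $\prof(Y)(w)$ is the average of $\prod_j p_e(w_j)$ over $e \in E_i$, which tends to $\pi_k(w)$. Its variance is
    \[\frac{1}{|E_i|^2}\sum_{e,f \in E_i}\left(\prod_{j=1}^k p_{ef}(w_j,w_j) - \prod_{j=1}^k p_e(w_j)p_f(w_j)\right).\]
    All of the factors lie in $[0,1]$, so this is at most $k\rho(Q_i)$, which tends to zero. The result follows from Chebyshev's inequality.
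  \end{proof}

  \begin{lemma}\label{twosymbols}
    There are distinct $a,b \in A$ such that $P(a)P(b) > 0$ with positive probability.
  \end{lemma}
  \begin{proof}
    Otherwise $P$ is almost surely concentrated on one symbol, so each $\pi_k$ is supported on constant vectors. Let $k = m(\tfrac12)$. By Lemma~\ref{typical} and the fact that $|Q_i| \to \infty$, for all large $i$ there is a tuple $Y$ of $k$ distinct words of $Q_i$ with $\mu(\fix(Y)) \ge \tfrac12$. This contradicts the definition of $m(\tfrac12)$.
  \end{proof}

  From now on we name these two symbols $0$ and $1$, and regard $\bF_2$ as a subset of $A$. If $A = \bF_2$, then no renaming is needed. We have $\pi_k(w) > 0$ for all $k$ and all $w \in \bF_2^k$.

\section{The Structure Theorem}

  We now describe the hull of a typical tuple. Apart from a few coordinates, each of its words is a sum of an odd number of words of the tuple.

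  \begin{theorem}\label{structure}
    Let $k,\ell \in \bZ^+$ and $\zeta > 0$. For all sufficiently large $i$, there exist $Y = (y_1,\dotsc,y_k) \in Q_i^k$ and $R \subseteq E_i$ with $\mu(R) \le \zeta$ such that
    \begin{enumerate}
      \item each $w \in \bF_2^k$ equals $Y(e)$ for at least $\ell$ coordinates $e \notin R$, and
      \item for each $c \in H(Y)$ there is a set $T \subseteq [k]$ of odd size such that $c(e) = \sum_{j \in T} y_j(e)$ whenever $e \notin R$ and $Y(e) \in \bF_2^k$.
    \end{enumerate}
  \end{theorem}

  We prove this by studying the limiting profiles of the tuples $(c,Y)$. Index the entries of $w \in A^{k+1}$ by $0,1,\dotsc,k$. Let $\sigma$ be a distribution on $A^{k+1}$. For $\zeta > 0$, let $\cD_i(\sigma,\zeta)$ be the set of all $Y \in Q_i^k$ for which some $c \in Q_i$ satisfies $\norm{\prof(c,Y) - \sigma} \le \zeta$. We call $\sigma$ \emph{frequent} if
  \[\limsup_{i \to \infty} \frac{|\cD_i(\sigma,\zeta)|}{|Q_i|^k} > 0 \quad \text{for every } \zeta > 0.\]
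  By Lemma~\ref{typical}, the marginal of a frequent distribution on $[k]$ is $\pi_k$. A set $T \subseteq [k]$ is a \emph{cover} for $\sigma$ if $w_0 \in \{w_j : j \in T\}$ holds $\sigma$-almost surely. Every cover is nonempty.

  The next lemma is an exchange property for minimal covers.

  \begin{lemma}\label{exchange}
    Let $\sigma$ be a frequent distribution on $A^{k+1}$ and let $T$ be a minimal cover for $\sigma$. For each $j \in T$, the marginal of $\sigma$ on $\{0,\dotsc,k\} - \{j\}$ is $\pi_k$.
  \end{lemma}
  \begin{proof}
    Let $\eta$ be the probability under $\sigma$ that $w_0 \notin \{w_l : l \in T - \{j\}\}$. Since $T$ is minimal, $\eta > 0$. Let $m = m(\eta/2)$, and fix any $\zeta$ with $0 < \zeta \le \tfrac{\eta}{2(m+1)}$. Write $\cD_i = \cD_i(\sigma,\zeta)$. For each $Y \in \cD_i$, choose a word $c_Y \in Q_i$ with $\norm{\prof(c_Y,Y) - \sigma} \le \zeta$, and let $\Phi(Y) \in Q_i^k$ be the tuple obtained from $Y$ by replacing its $j$th word with $c_Y$.

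    \begin{claim}
      For all large $i$, each tuple has fewer than $m$ preimages under $\Phi$.
    \end{claim}
    \begin{proof}
      Suppose that $m$ distinct tuples in $\cD_i$ have the same image. They share the word $c = c_Y$ and the words $y_l$ for $l \ne j$, so their $j$th words $z_1,\dotsc,z_m$ are distinct. Let
      \[B = \{e \in E_i : c(e) \ne y_l(e) \text{ for all } l \in T - \{j\}\}.\]
      We have $\mu(B) \ge \eta - \zeta$. Since $T$ is a cover for $\sigma$, for each $s \in [m]$ the coordinates $e \in B$ with $z_s(e) \ne c(e)$ form a set of density at most $\zeta$. Hence $z_1,\dotsc,z_m$ all agree with $c$, and so with each other, on a set of density at least $\eta - (m+1)\zeta \ge \eta/2$. For large $i$, this contradicts the choice of $m$.
    \end{proof}

    By the claim, $|\Phi(\cD_i)| \ge |\cD_i|/m$ for large $i$. As $\sigma$ is frequent, $|\Phi(\cD_i)|/|Q_i|^k$ does not tend to zero. By Lemma~\ref{typical}, there exist $i$ and $Y \in \cD_i$ with $\norm{\prof(\Phi(Y)) - \pi_k} \le \zeta$. Up to the order of its positions, $\prof(\Phi(Y))$ is the marginal of $\prof(c_Y,Y)$ on $\{0,\dotsc,k\} - \{j\}$. The corresponding marginal of $\sigma$ is therefore within $2\zeta$ of $\pi_k$. Since $\zeta$ may be arbitrarily small, the lemma follows.
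  \end{proof}

  The exchange property leaves no freedom in the dependence of $w_0$ on the other entries. This is where addition modulo $2$ first appears.

  \begin{lemma}\label{parity}
    Let $\sigma$ be a frequent distribution on $A^{k+1}$ and let $T$ be a minimal cover for $\sigma$. Then $|T|$ is odd, and $w_0 = \sum_{j \in T} w_j$ for every $w \in \bF_2^{k+1}$ with $\sigma(w) > 0$.
  \end{lemma}
  \begin{proof}
    Let $t = |T|$ and $T^+ = T \cup \{0\}$, and let $\tau$ be the marginal of $\sigma$ on $T^+$. By Lemma~\ref{exchange} and the remark following the definition of a frequent distribution, the marginal of $\tau$ on any $t$ of its $t+1$ positions is $\pi_t$.

    \begin{claim}\label{nosingle}
      If $\tau(w) > 0$, then no symbol occurs exactly once in $w$.
    \end{claim}
    \begin{proof}
      Let $w$ be random with distribution $\tau$. For $j \in T^+$, let $S_j = \{w_l : l \in T^+ - \{j\}\}$. Since $T$ is a cover, $S_0$ is almost surely the set of all symbols in $w$, so $S_j \subseteq S_0$ almost surely. The $t$-position marginals of $\tau$ are equal, so $\ev|S_j| = \ev|S_0|$. Thus $S_j = S_0$ almost surely, and the symbol $w_j$ also occurs in a position other than $j$.
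    \end{proof}

    For $0 \le s \le t+1$, let
    \[\beta_s = \ev\left[\frac{P(0)^{t+1-s}P(1)^s}{P(0) + P(1)}\right],\]
    where the fraction is read as zero when $P(0) = P(1) = 0$. Lemma~\ref{twosymbols} gives $\beta_s > 0$. On the range $1 \le s \le t$, the fraction is either identically zero or an exponential function of $s$. Hence $\beta_s$ is convex in $s$ on this range.

    Write $|w|$ for the number of ones in a binary vector $w$. Suppose that $w,w' \in \bF_2^{T^+}$ differ in a single position $j$, and let $u$ be their common restriction to $T^+ - \{j\}$. By~\ref{nosingle}, every other extension of $u$ to $T^+$ has probability zero. Therefore
    \[\tau(w) + \tau(w') = \pi_t(u) = \beta_{|u|} + \beta_{|u|+1} = \beta_{|w|} + \beta_{|w'|}.\]
    So $\tau(w) - \beta_{|w|}$ changes sign along each edge of the cube $\bF_2^{T^+}$, and there is a constant $\lambda$ such that
    \[\tau(w) = \beta_{|w|} + (-1)^{|w|}\lambda \quad \text{for all } w \in \bF_2^{T^+}.\]

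    By~\ref{nosingle}, we have $\tau(w) = 0$ when $|w| = 1$ and when $|w| = t$. The first case gives $\lambda = \beta_1$. The second then gives $\beta_t + (-1)^t\beta_1 = 0$, so $t$ is odd and $\beta_t = \beta_1$. By convexity, $\beta_s \le \beta_1$ for $1 \le s \le t$. If $|w|$ is odd, then $1 \le |w| \le t$, so $\tau(w) = \beta_{|w|} - \beta_1 \le 0$. Thus every binary vector in the support of $\tau$ has even weight, which proves the lemma.
  \end{proof}

  \begin{proof}[Proof of Theorem~\ref{structure}]
    Let $\kappa > 0$ be the minimum of $\pi_k(w)$ over $w \in \bF_2^k$, and let $m = m(\kappa/2)$. We may assume that $\zeta \le \kappa/3$. Let $\cK$ be the set of distributions $\sigma$ on $A^{k+1}$ for which $[k]$ is a cover and
    \[\sigma\Big(\Big\{w \in \bF_2^{k+1} : w_0 \ne \sum_{j \in T} w_j\Big\}\Big) \ge \frac{\zeta}{m}\]
    for every $T \subseteq [k]$ of odd size. The set $\cK$ is compact, and by Lemma~\ref{parity} none of its members is frequent. Each $\sigma \in \cK$ therefore has a radius $\zeta_\sigma > 0$ with $|\cD_i(\sigma,\zeta_\sigma)|/|Q_i|^k \to 0$. Finitely many of the corresponding open balls cover $\cK$. So the proportion of $Y \in Q_i^k$ such that $\prof(c,Y) \in \cK$ for some $c \in Q_i$ tends to zero.

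    By this and Lemma~\ref{typical}, for all large $i$ there exists $Y \in Q_i^k$ such that $\norm{\prof(Y) - \pi_k} \le \zeta$ and $\prof(c,Y) \notin \cK$ for all $c \in Q_i$. Each $w \in \bF_2^k$ occurs as $Y(e)$ on a set of density at least $2\kappa/3$. In particular $\mu(\fix(Y)) > \kappa/2$. The words of $H(Y)$ agree on $\fix(Y)$, so $|H(Y)| < m$ when $i$ is large.

    Let $c \in H(Y)$. Then $[k]$ is a cover for $\prof(c,Y)$, and $c(e) \in \bF_2$ whenever $Y(e) \in \bF_2^k$. As $\prof(c,Y) \notin \cK$, there is a set $T$ of odd size such that
    \[R_c = \Big\{e \in E_i : Y(e) \in \bF_2^k \text{ and } c(e) \ne \sum_{j \in T}y_j(e)\Big\}\]
    has density less than $\zeta/m$. Let $R$ be the union of the sets $R_c$. Then $\mu(R) \le \zeta$ and (2) holds. Each $w \in \bF_2^k$ occurs at no fewer than $\kappa|E_i|/3$ coordinates outside $R$, so (1) holds for large $i$.
  \end{proof}

\section{The Main Result}

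  We now prove Theorem~\ref{general}. An asymptotically good class contains $(\varepsilon,2)$-spread codes with arbitrarily many words, so Theorems~\ref{main} and~\ref{iff} will follow.

  \begin{proof}[Proof of Theorem~\ref{general}]
    The code $N$ is a shortening of the affine code
    \[\{(x + \alpha\mathbf{1},\alpha) : x \in N,\ \alpha \in \bF_2\},\]
    where $\mathbf{1}$ is the all-ones word, and this code has no constant coordinate. We may therefore assume that $N$ has no constant coordinate. Let $N = \{u_1,\dotsc,u_k\} \subseteq \bF_2^S$.

    Suppose that no $m$ works, and choose counterexamples $C_1,C_2,\dotsc$ with $|C_i| \to \infty$. Let $(Q_i)$ be the regular sequence of shortenings given by Corollary~\ref{regular}. Apply Theorem~\ref{structure} with $\ell = |S|$ and $\zeta = 1$ to obtain $i$, $Y$ and $R$. By (1), there are distinct coordinates $e_s \in E_i - R$, for $s \in S$, such that
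    \[Y(e_s) = (u_1(s),\dotsc,u_k(s)).\]

    Narrow $Q_i$ to $H(Y)$, puncture every coordinate other than the $e_s$, and rename $e_s$ as $s$. Each word $y_j$ becomes $u_j$. By (2), each word of $H(Y)$ becomes a sum of an odd number of the $u_j$, and such a sum lies in $N$ because $N$ is affine. The resulting code is thus exactly $N$.

    If $A = \bF_2$, then the narrowings are needed only at coordinates in $\fix(Y)$. No $e_s$ lies in $\fix(Y)$, since $N$ has no constant coordinate. Each narrowing is therefore followed by a puncturing at the same coordinate, and the two together form a shortening. So $N$ is a minor of $Q_i$. In either case we have contradicted the choice of the counterexamples.
  \end{proof}

  For Theorem~\ref{unavoidable} we need the binary case of the theorem of Geelen and Kroeker [\ref{gk}].

  \begin{theorem}\label{flats}
    For each $k \ge 2$ there is an integer $K$ such that every simple binary matroid of rank at least $K$ has a flat of rank $k+1$ that is independent or is isomorphic to $\AG(k,2)$ or $\PG(k,2)$.
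  \end{theorem}

  \begin{proof}[Proof of Theorem~\ref{unavoidable}]
    Suppose that there are counterexamples with arbitrarily many words, and let $(Q_i)$ be a regular sequence of their shortenings. Shortening neither decreases the minimum distance nor increases the length, so $d_{Q_i} \ge \delta|E_i|$. Let $K$ be given by Theorem~\ref{flats}. Apply Theorem~\ref{structure} to tuples of length $K$, with $\ell = k$ and $\zeta = \delta\min(\varepsilon,\tfrac12)$, to obtain $i$, $Y$ and $R$.

    For each $c \in H(Y)$, choose a vector $v_c \in \bF_2^K$ of odd weight such that $c(e) = v_c \cdot Y(e)$ for all $e \notin R$. For $c = y_j$, choose the $j$th unit vector. Since $|R| < d_{Q_i}$, distinct words receive distinct vectors. These vectors therefore represent a simple binary matroid $M$ of rank $K$ with ground set $H(Y)$.

    \begin{claim}\label{flatshort}
      If $W$ is a nonempty flat of $M$, then the only words of $Q_i$ that agree with $W$ on $\fix(W)$ are those in $W$.
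    \end{claim}
    \begin{proof}
      Let $c$ be such a word. Since $W \subseteq H(Y)$, the word $c$ agrees with $y_1$ on $\fix(Y)$, so $c \in H(Y)$. If $c \notin W$, then some $w \in \bF_2^K$ satisfies $v_c \cdot w = 1$ and $v_x \cdot w = 0$ for all $x \in W$. There is a coordinate $e \notin R$ with $Y(e) = w$. All words of $W$ are zero at $e$, while $c(e) = 1$, a contradiction.
    \end{proof}

    By the claim, deleting the coordinates in $\fix(W)$ from the words of a nonempty flat $W$ gives a shortening $D_W$ of $Q_i$. Let $F$ be the flat of $M$ given by Theorem~\ref{flats}.

    Suppose that $F$ is independent. Any $k$ of its elements form an independent flat $W$. The linear map $w \mapsto (v_x \cdot w)_{x \in W}$ from $\bF_2^K$ to $\bF_2^W$ is then onto, and each $w$ occurs as $Y(e)$ at $k$ or more coordinates outside $R$. So $D_W$ satisfies (i).

    Otherwise $|F| \ge 2^k$. The vectors of $F$ have odd weight and span a space of dimension $k+1$. This space has exactly $2^k$ vectors of odd weight, so the vectors of $F$ form an affine subspace of dimension $k$. The linear map $v \mapsto (v \cdot Y(e))_{e \notin R}$ is injective, so puncturing the coordinates of $D_F$ that lie in $R$ leaves an affine code of dimension $k$. Finally, $n_{D_F} \ge d_{Q_i} \ge \delta|E_i|$, and hence $|R| \le \varepsilon\delta|E_i| \le \varepsilon n_{D_F}$. So $D_F$ satisfies (ii). In both cases we have a contradiction.
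  \end{proof}

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{dhkmu}
J. Davies, M. Hatzel, K. Knauer, R. McCarty and T. Ueckerdt, Girth in $\mathrm{GF}(q)$-representable matroids, arXiv:2504.21797.

\item\label{fw}
G. E. Farr and A. Y. Z. Wang, Powerful sets: a generalisation of binary matroids, Electron. J. Combin. 25(3) (2018), P3.42.

\item\label{ggw}
J. Geelen, B. Gerards and G. Whittle, The highly connected matroids in minor-closed classes, Ann. Comb. 19 (2015), 107--123.

\item\label{gk}
J. Geelen and M. E. Kroeker, Unavoidable flats in matroids representable over prime fields, Combinatorica 44 (2024), 1169--1176.

\item\label{gvz}
K. Grace and S. H. M. van Zwam, On perturbations of highly connected dyadic matroids, Ann. Comb. 22 (2018), 513--542.

\item\label{hllt}
H. D. L. Hollmann, J. H. van Lint, J.-P. Linnartz and L. M. G. M. Tolhuizen, On codes with the identifiable parent property, J. Combin. Theory Ser. A 82 (1998), 121--133.

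\item\label{kashyap}
N. Kashyap, A decomposition theory for binary linear codes, IEEE Trans. Inform. Theory 54 (2008), 3035--3058.

\item\label{montanari}
A. Montanari, Estimating random variables from random sparse observations, European Trans. Telecommun. 19 (2008), 385--403.

\item\label{nvz}
P. Nelson and S. H. M. van Zwam, On the existence of asymptotically good linear codes in minor-closed classes, arXiv:1404.7771.

\item\label{rt}
P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms (2012), 373--387.

\item\label{sa}
J. Simonis and A. Ashikhmin, Almost affine codes, Des. Codes Cryptogr. 14 (1998), 179--197.

\end{list}

\end{document}
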